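\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\bu}{\bar u}
\newcommand{\by}{\bar y}
\newcommand{\bq}{\bar q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}

\title{Optimality conditions without deep quench approximation\\
for fractional Cahn--Hilliard systems\\ with double obstacle potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
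In the paper {\sl ``Deep quench approximation and optimal control of general
Cahn--Hilliard systems with fractional operators and double obstacle
potentials''}, P.~Colli, G.~Gilardi and J.~Sprekels established first-order
necessary conditions for a distributed control problem. Their proof
approximates the obstacle by logarithmic potentials and passes to the limit
in the corresponding optimality systems. We prove their theorem directly, by
one energy estimate and a separation argument in $\R^n$. No approximating
problem is introduced, the control-to-state operator is not differentiated,
and no adjoint problem has to be solved. The proof applies to general
operators $A$ and $B$, whereas $B$ was previously required to be the Neumann
Laplacian. A small addition to the argument gives a complementarity slackness
condition for the Lagrange multiplier, which the original theorem does not
contain.
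\end{abstract}

\section{Introduction}

Fix a smooth bounded domain $\Omega\subset\R^3$ and a time $T>0$, and put
$Q:=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner
product and the norm of $H:=L^2(\Omega)$. This note concerns the control of
the viscous Cahn--Hilliard type system
\[
 \dt y+A^{2r}\mu=0,\qquad
 \tau\dt y+B^{2\sigma}y+\partial I_{[-1,1]}(y)+f_2'(y)\ni\mu+u,\qquad
 y(0)=y_0,
\]
for an order parameter $y$ and a chemical potential $\mu$. The double obstacle
potential is the sum of the indicator function $I_{[-1,1]}$ and a smooth
function $f_2$. The operators are subject to the following conditions.

\noindent
{\bf (H1)}\quad $A$ and $B$ are unbounded, selfadjoint and monotone linear
operators in $H$ whose resolvents are compact. The numbers $r,\sigma,\tau$ are
positive.

\noindent
{\bf (H2)}\quad Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $A$,
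with orthonormal eigenfunctions $e_j$. If $\lambda_1=0$, then $\lambda_2>0$,
and $e_1$ is a constant function lying in $D(B^\sigma)$.

Set $V_A^r:=D(A^r)$ and $V:=D(B^\sigma)$, with the graph norms. We identify
$H$ with a subspace of $V^*$ and write $\langle\cdot,\cdot\rangle$ for the
pairing of $V^*$ and $V$. A \emph{solution} with right-hand side
$u\in L^2(0,T;V^*)$ is a pair $(\mu,y)$ such that
\begin{equation}\label{reg}
 \mu\in L^2(0,T;V_A^r),\qquad y\in H^1(0,T;H)\cap L^2(0,T;V),\qquad
 |y|\le1\ \text{ a.e. in }Q,
\end{equation}
and such that, the first two relations holding a.e. in $(0,T)$,
\begin{align}
 &(\dt y,v)+(A^r\mu,A^rv)=0\quad\text{for all }v\in V_A^r,\label{s1}\\[1mm]
 &(\tau\dt y+f_2'(y)-\mu,\,y-v)+(B^\sigma y,B^\sigma(y-v))
   \le\langle u,y-v\rangle\nonumber\\
 &\qquad\text{for all $v\in V$ with $|v|\le1$ a.e. in $\Omega$},\label{s2}\\[1mm]
 &y(0)=y_0.\label{s3}
\end{align}
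Given $\beta_1,\beta_2,\beta_3\ge0$, $\rho_1,\rho_2>0$, $y_\Omega\in H$ and
$y_Q\in L^2(Q)$, the control problem reads:

\noindent
{\bf (CP)}\quad Minimize
\[
 \cJ(y,u):=F(y)+\frac{\beta_3}2\int_Q|u|^2,\qquad
 F(y):=\frac{\beta_1}2\|y(T)-y_\Omega\|^2+\frac{\beta_2}2\int_Q|y-y_Q|^2,
\]
subject to \eqref{reg}--\eqref{s3} and to the constraint that $u$ lie in the
convex set
\[
 \uad:=\{u\in H^1(0,T;H):\ |u|\le\rho_1\text{ a.e. in }Q,\
 \|u\|_{H^1(0,T;H)}\le\rho_2\}.
\]

Colli, Gilardi and Sprekels proved that (CP) has a solution
\cite[Cor.~4.3]{DQ}, and their main theorem \cite[Thm.~5.4]{DQ} gives
first-order necessary conditions for it. They follow the deep quench method
of \cite{CFS}. The indicator function is replaced by logarithmic potentials,
the approximate states are separated from $\pm1$, and the differentiability
and adjoint theory of \cite{CGS19} is applied to control problems adapted in
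the sense of Barbu \cite{Barbu}. The adjoint states are then estimated
uniformly, by different arguments for $\lambda_1>0$ and $\lambda_1=0$, and the
limit is taken. To separate the states from $\pm1$, they assume that $B$ is
the negative Neumann Laplacian, $\sigma=1/2$, and
$D(A^{2r})\subset L^\infty(\Omega)$.

We prove the same theorem without these steps and without these three
restrictions. The theorem asks for an adjoint state in a certain space $\cW$,
and $\cW$ is also the energy space for the difference of two states.
Consequently, the tracking term $F$ is Lipschitz continuous in the control with
respect to the seminorm dual to the norm of $\cW$. For each admissible
direction, optimality then provides an element of a fixed ball of $\cW$ that
satisfies the required variational inequality in that direction. By convex
separation, one element serves for all directions. The only result on the
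state system that we import is the existence of solutions \cite{CGS18}, which
is needed to pose (CP) at all.

We next comment on related work. Results for the fractional system are
surveyed in \cite{Survey}, and the deep quench method has since been applied to
other phase field models, for example in \cite{Cag,CSS}. We know of no proof of
\cite[Thm.~5.4]{DQ} other than the original one. Stationarity conditions for
the classical Cahn--Hilliard system with double obstacle potential were
obtained by regularization in \cite{HW}. The ideas used below have precedents
in the theory of elliptic variational inequalities. The construction of an
adjoint state from a Lipschitz bound and the Hahn--Banach theorem goes back to
Mignot \cite{Mignot}; see also \cite{DM} and \cite[Sect.~6]{Wa}. Those
arguments are the closest to ours, but they work with the directional
derivative of the solution map and with unconstrained controls. A minimax
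argument, combined with penalization and Ekeland's principle, was used by Shi
\cite{Shi}. Our proof of the slackness condition is a form of exact
penalization, for which we refer to \cite[Prop.~2.4.3]{Clarke} and \cite{YZZ}.

Section~2 introduces the function spaces and proves the separation lemma.
Section~3 contains the energy estimate. In Section~4 we deduce the optimality
conditions (Theorem~\ref{main}) and then supplement them with the slackness
condition (Proposition~\ref{slack}).

\section{Function spaces and an auxiliary result}

Powers of $A$ and $B$ are understood in the spectral sense. Let $G:=H$ if
$\lambda_1>0$, and let $G:=\{v\in H:\int_\Omega v=0\}$ if $\lambda_1=0$. In
either case, $G$ is the closed span of the $e_j$ with $\lambda_j>0$. The
formula
\[
 A_0^{-2r}g:=\sum_{\lambda_j>0}\lambda_j^{-2r}(g,e_j)\,e_j
\]
defines a bounded symmetric operator on $G$, which also maps $G$ boundedly into
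$V_A^r$ and satisfies
\begin{equation}\label{inv}
 (A^rA_0^{-2r}g,A^rv)=(g,v)\quad\text{for all $g\in G$ and $v\in V_A^r$}.
\end{equation}

The adjoint state and the multiplier will belong to $\cW$ and $\cZ^*$, where
\begin{align*}
 &\cW:=L^\infty(0,T;G)\cap L^2(0,T;V),\qquad
  \|q\|_{\cW}^2:=\|q\|_{L^\infty(0,T;H)}^2+\int_0^T\|B^\sigma q\|^2\,dt,\\
 &\cZ:=\{\zeta\in H^1(0,T;G)\cap L^2(0,T;V):\ \zeta(0)=0\},
\end{align*}
and $\cZ$ carries its natural Hilbert norm. The ball
$\cK:=\{q\in\cW:\|q\|_{\cW}\le1\}$ is a convex and bounded subset of the
Hilbert space $L^2(0,T;V)$. It is closed there, because every convergent
sequence has a subsequence converging in $H$ for a.e.\ $t$. Hence $\cK$ is
weakly compact, and
\begin{equation}\label{defN}
 N(w):=\max_{q\in\cK}\int_0^T\langle w,q\rangle\,dt
\end{equation}
defines a continuous seminorm on $L^2(0,T;V^*)$.

The next lemma is a special case of the minimax theorem of Kneser and Fan
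\cite{Fan}. We include its standard proof.

\begin{lemma}\label{sep}
Let $K$ be a nonempty, convex and weakly compact subset of a Hilbert space, and
let $D$ be a convex set. Let $a:K\times D\to\R$ be affine in each argument and
weakly continuous in the first. If $\max_{q\in K}a(q,d)\ge0$ for every
$d\in D$, then some $\bq\in K$ satisfies $a(\bq,d)\ge0$ for every $d\in D$.
\end{lemma}

\begin{proof}
Otherwise, the relatively weakly open sets $\{q\in K:a(q,d)<0\}$ cover $K$, and
so do finitely many of them, say those given by $d_1,\dots,d_n$. The compact
convex set $\{(a(q,d_i))_{i=1}^n:q\in K\}$ is then disjoint from the closed
cone $[0,\infty)^n$. Strict separation in $\R^n$ yields $c_1,\dots,c_n\ge0$,
which we normalize to have sum $1$, such that $\sum_ic_i\,a(q,d_i)<0$ for all
$q\in K$. This contradicts the hypothesis for $d=\sum_ic_id_i$.
\end{proof}

\section{Stability of the state system}

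From now on we assume {\bf (H1)}, {\bf (H2)} and the following two conditions.

\noindent
{\bf (H3)}\quad $f_2\in C^2(\R)$, and $|f_2''|\le L$ for some constant $L$.

\noindent
{\bf (H4)}\quad $y_0\in V$ and $|y_0|\le1$ a.e. in $\Omega$. If $\lambda_1=0$,
the mean value of $y_0$ lies in $(-1,1)$.

Under these assumptions, \eqref{reg}--\eqref{s3} has a solution for every
$u\in H^1(0,T;H)$, by \cite[Thm.~2.6]{CGS18}. The lemma below shows in
particular that its component $y$ is unique; we denote it by $\cS(u)$. The
lemma refines the continuous dependence estimate of \cite{CGS18}, in which the
controls are measured in $L^2(Q)$. Its proof uses the same test functions as
that of \cite[Thm.~3.5]{DQ} and differs in the treatment of the control term.

\begin{lemma}\label{stab}
If $(\mu_i,y_i)$ is a solution with right-hand side $u_i\in L^2(0,T;V^*)$, for
$i=1,2$, then $y_1-y_2\in\cW$ and
\begin{equation}\label{lip}
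 \|y_1-y_2\|_{\cW}\le(1+2/\tau)\,e^{2LT/\tau}\,N(u_1-u_2).
\end{equation}
\end{lemma}

\begin{proof}
Put $z:=y_1-y_2$, $\mu:=\mu_1-\mu_2$, $w:=u_1-u_2$, and
$m(t):=\int_0^tA^r\mu\,ds$. Subtracting the equations \eqref{s1} and
integrating in time, we find that
\[
 (z(t),v)+(m(t),A^rv)=0\quad\text{for all $v\in V_A^r$ and $t\in[0,T]$}.
\]
If $\lambda_1=0$, the choice $v=e_1$ shows that $z(t)\in G$. Thus $z\in\cW$ in
both cases. The choice $v=\mu(t)$ gives
$-(\mu,z)=(m,\dt m)=\frac12\frac d{dt}\|m\|^2$.

Now test \eqref{s2} for $y_1$ by $y_2(t)$ and \eqref{s2} for $y_2$ by $y_1(t)$,
add, and integrate. The result is
\begin{equation}\label{energy}
 \frac\tau2\|z(t)\|^2+\int_0^t\|B^\sigma z\|^2\,ds+\frac12\|m(t)\|^2
 \le L\int_0^t\|z\|^2\,ds+\int_0^t\langle w,z\rangle\,ds .
\end{equation}
Replacing $z$ by zero on $(t,T)$ does not increase its norm in $\cW$. By
\eqref{defN}, the last integral is therefore at most $N(w)\|z\|_{\cW}$. If
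$E(t)$ denotes the left-hand side of \eqref{energy}, we have
\[
 E(t)\le\frac{2L}\tau\int_0^tE(s)\,ds+N(w)\|z\|_{\cW},
\]
and Gronwall's lemma gives $E(t)\le e^{2LT/\tau}N(w)\|z\|_{\cW}$ on $[0,T]$.
Since $\|z\|_{\cW}^2\le(1+2/\tau)\max_{[0,T]}E$, the estimate \eqref{lip}
follows.
\end{proof}

\begin{remark}
Although we do not need it, the deep quench error estimate of \cite{DQ} can be
read off from the same computation, for general $A$ and $B$. The approximate
system has the extra term $\varepsilon\int_\Omega(h(y)-h(v))$ on the left of
\eqref{s2}, where $h(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s)$ takes values in
$[0,2\ln2]$ on $[-1,1]$. For two solutions with parameters
$\varepsilon_1,\varepsilon_2\ge0$, the right-hand side of \eqref{energy}
acquires the term
\[
 (\varepsilon_1-\varepsilon_2)\int_0^t\!\!\int_\Omega\bigl(h(y_2)-h(y_1)\bigr)
 \le2\ln2\,|Q|\,|\varepsilon_1-\varepsilon_2|.
\]
If $w\in L^2(Q)$, the inequalities of Young and Gronwall now yield
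\[
 \|z\|_{C^0([0,t];H)\cap L^2(0,t;V)}+\|m\|_{C^0([0,t];H)}
 \le C\bigl(|\varepsilon_1-\varepsilon_2|^{1/2}+\|w\|_{L^2(0,t;H)}\bigr).
\]
In \cite{DQ} one has $\varepsilon=\varphi(\alpha)$ with $\varphi\in C^1$ and
$\varphi(0)=0$, so this contains \cite[Thm.~3.5 and Cor.~3.6]{DQ}.
\end{remark}

\section{Adjoint equation and first-order optimality conditions}

In this section, $\bu\in\uad$ is an optimal control for (CP), and
$(\bar\mu,\by)$ is a corresponding solution, so that $\by=\cS(\bu)$.

\begin{theorem}\label{main}
Assume {\bf (H1)}--{\bf (H4)}. There is a pair $(\bq,\Lambda)$ with the
following properties.

\noindent{\rm (i)} $\bq\in L^\infty(0,T;G)\cap L^2(0,T;V)$ and
$\Lambda\in\cZ^*$.

\noindent{\rm (ii)} For every $\zeta\in\cZ$,
\begin{align}
 \langle\Lambda,\zeta\rangle_{\cZ}
 ={}&-\int_0^T\bigl(\dt\zeta,(A_0^{-2r}+\tau I)\bq\bigr)\,dt
   +\beta_1\bigl(\by(T)-y_\Omega,\zeta(T)\bigr)\nonumber\\
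 &-\int_0^T(B^\sigma\bq,B^\sigma\zeta)\,dt
   +\int_Q\bigl(\beta_2(\by-y_Q)-f_2''(\by)\bq\bigr)\zeta .\label{adj}
\end{align}

\noindent{\rm (iii)} For every $v\in\uad$,
\begin{equation}\label{vi}
 \int_Q(\bq+\beta_3\bu)(v-\bu)\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Since $|y|\le1$ for every solution, all states lie in one bounded subset of
$C^0([0,T];H)$, on which the quadratic functional $F$ is Lipschitz continuous.
By Lemma~\ref{stab}, there is thus a constant $R>0$ such that
\begin{equation}\label{Flip}
 |F(y_1)-F(y_2)|\le R\,N(u_1-u_2)
\end{equation}
for any two solutions $(\mu_i,y_i)$ with right-hand sides
$u_i\in L^2(0,T;V^*)$.

Let $v\in\uad$ and $0<\theta\le1$. The control $u_\theta:=\bu+\theta(v-\bu)$ is
admissible, so optimality and \eqref{Flip} give
\[
 0\le\frac{\cJ(\cS(u_\theta),u_\theta)-\cJ(\by,\bu)}\theta
 \le R\,N(v-\bu)+\beta_3\int_Q\bu(v-\bu)+\frac{\theta\beta_3}2\int_Q|v-\bu|^2 .
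\]
Letting $\theta\searrow0$ and recalling \eqref{defN}, we obtain
\[
 \max_{q\in R\cK}\int_Q(q+\beta_3\bu)(v-\bu)\ge0\quad\text{for every }v\in\uad .
\]
Lemma~\ref{sep}, with $K=R\cK$ and $D=\uad$, provides $\bq\in R\cK\subset\cW$
satisfying \eqref{vi} for all $v\in\uad$.

Finally, $A_0^{-2r}$ and $f_2''$ are bounded, and
$\|\zeta(T)\|\le T^{1/2}\|\dt\zeta\|_{L^2(Q)}$ for $\zeta\in\cZ$. The
right-hand side of \eqref{adj} is therefore a bounded linear functional of
$\zeta\in\cZ$, and we take it as $\Lambda$.
\end{proof}

\begin{remark}
The assumptions (A1)--(A6), (A8), (A9) of \cite[Thm.~5.4]{DQ} imply
{\bf (H1)}--{\bf (H4)}; in particular, $\tau>0$ is part of (A8). Under (A9) we
have $V=H^1(\Omega)$ and
$(B^\sigma q,B^\sigma\zeta)=\int_\Omega\nabla q\cdot\nabla\zeta$. Then $G$,
$\cZ$ and the assertions (i)--(iii) are exactly those of \cite{DQ}, so
Theorem~\ref{main} contains that theorem in full. We have not used (A9), nor
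the conditions $y_0\in D(B^{2\sigma})$, $\|y_0\|_{L^\infty(\Omega)}<1$ and
$f_2\in C^3(\R)$.
\end{remark}

The proof of the main theorem is now complete, and the rest of this section
goes beyond it. In Theorem~\ref{main}, just as in \cite[Thm.~5.4]{DQ}, nothing
is required of $\Lambda$ except that it belong to $\cZ^*$. Hence \eqref{adj}
determines $\Lambda$ and does not restrict $\bq$. For \eqref{adj} to act as an
equation for $\bq$, one needs to know that $\Lambda$ vanishes away from the
contact set $\{|\by|=1\}$. As noted in \cite[Rem.~5.6]{DQ}, no slackness
condition was obtained there. We get one by varying the state together with the
control.

\begin{proposition}\label{slack}
The pair $(\bq,\Lambda)$ in Theorem~\ref{main} can be chosen so that, in
addition,
\[
 \langle\Lambda,\zeta\rangle_{\cZ}=0\quad\text{for every }\
 \zeta\in\cZ_0:=\{\zeta\in\cZ:\ |\zeta|\le1-|\by|\ \text{ a.e. in }Q\}.
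\]
\end{proposition}

\begin{proof}
Regard $B^{2\sigma}$ as the operator from $V$ to $V^*$ given by
$\langle B^{2\sigma}y,v\rangle=(B^\sigma y,B^\sigma v)$, and set
\[
 \cL\zeta:=(A_0^{-2r}+\tau I)\dt\zeta+B^{2\sigma}\zeta+f_2''(\by)\zeta
 \in L^2(0,T;V^*)\quad\text{for }\zeta\in\cZ .
\]
For $q\in\cW$, let $\Lambda_q$ be the functional defined by \eqref{adj} with
$q$ in place of $\bq$. By the symmetry of $A_0^{-2r}$,
\begin{equation}\label{Lq}
 \langle\Lambda_q,\zeta\rangle_{\cZ}
 =F'(\by)\zeta-\int_0^T\langle\cL\zeta,q\rangle\,dt .
\end{equation}

Fix $\zeta\in\cZ_0$ and $0<\theta\le1$, and define
\begin{gather*}
 \tilde y:=\by+\theta\zeta,\qquad
 \tilde\mu:=\bar\mu-\theta A_0^{-2r}\dt\zeta,\qquad
 \tilde u:=\bu+\theta\cL\zeta+\omega_\theta,\\
 \omega_\theta:=f_2'(\by+\theta\zeta)-f_2'(\by)-\theta f_2''(\by)\zeta .
\end{gather*}
Since $f_2''$ is uniformly continuous on $[-1,1]$, we have
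$\|\omega_\theta\|_{L^\infty(Q)}=o(\theta)$. We claim that
$(\tilde\mu,\tilde y)$ is a solution with right-hand side $\tilde u$.
Conditions \eqref{reg} and \eqref{s3} are clear, and \eqref{s1} follows from
\eqref{inv}. Inequality \eqref{s2} states that $\langle\xi,v-y\rangle\le0$ for
all $v\in V$ with $|v|\le1$, where
\[
 \xi:=u+\mu-\tau\dt y-B^{2\sigma}y-f_2'(y).
\]
By construction, $(\tilde u,\tilde\mu,\tilde y)$ and $(\bu,\bar\mu,\by)$ have
the same $\xi$. Testing the inequality for $\by$ by $\by\pm\zeta$ gives
$\langle\xi,\zeta\rangle=0$ a.e. in $(0,T)$. Hence
$\langle\xi,v-\tilde y\rangle=\langle\xi,v-\by\rangle\le0$, and the claim is
proved.

Now let $v\in\uad$ and $u_\theta:=\bu+\theta(v-\bu)$. Although $\tilde u$ need
not be admissible, \eqref{Flip} applies to it, and so
\[
 \cJ(\by,\bu)\le\cJ(\cS(u_\theta),u_\theta)
 \le\cJ(\by+\theta\zeta,u_\theta)+\theta R\,N(v-\bu-\cL\zeta)+o(\theta).
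\]
We subtract $\cJ(\by,\bu)$, divide by $\theta$, and let $\theta\searrow0$. In
view of \eqref{defN} and \eqref{Lq}, this gives
\[
 \max_{q\in R\cK}\Bigl(\int_Q(q+\beta_3\bu)(v-\bu)
   +\langle\Lambda_q,\zeta\rangle_{\cZ}\Bigr)\ge0
 \quad\text{for every }(v,\zeta)\in\uad\times\cZ_0 .
\]
By Lemma~\ref{sep} with $D=\uad\times\cZ_0$, a single $\bq\in R\cK$ makes the
expression in parentheses nonnegative for all $(v,\zeta)$. Put
$\Lambda:=\Lambda_{\bq}$. Taking $\zeta=0$ yields \eqref{vi}. Taking $v=\bu$
yields $\langle\Lambda,\zeta\rangle_{\cZ}\ge0$ on $\cZ_0$, and equality holds
because $\cZ_0=-\cZ_0$.
\end{proof}

\begin{remark}
By Proposition~\ref{slack}, the left-hand side of \eqref{adj} vanishes for
every bounded $\zeta\in\cZ$ that is zero outside one of the sets
$\{|\by|\le1-\delta\}$, $\delta>0$. In this sense $\bq$ solves the linear
adjoint equation away from the obstacles. We do not claim that our pair
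$(\bq,\Lambda)$ is a limit of deep quench adjoint variables, or that it
satisfies the sign condition $\langle\Lambda,\bq\rangle\ge0$ discussed in
\cite[Rem.~5.6]{DQ}. Neither property is part of the statement of
\cite[Thm.~5.4]{DQ}.
\end{remark}

\end{document}
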